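\documentclass[11pt,reqno]{amsart}

\usepackage{enumerate, amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem*{IntroBM}{Theorem \ref{thm:BM}}
\newtheorem*{IntroRoots}{Theorem \ref{thm:roots}}
\newtheorem*{IntroDouble}{Theorem \ref{thm:double}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\real}{\mathrm{re}}
\newcommand{\imag}{\mathrm{im}}
\newcommand{\uk}{\underline{\kappa}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Par}{Par}

\begin{document}

\title[The logarithm of the Kac-Moody correction factor]{The logarithm of the Kac-Moody correction factor and $t$-deformed root multiplicities}
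\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $t$-deformed root multiplicities $m_\lambda(t)$ of Muthiah, Pusk\'as and Whitehead are the exponents in a product expansion of the correction factor of a Kac-Moody root system. These authors gave a formula of Berman-Moody type for $m_\lambda$. They also showed that, for $\lambda$ in the imaginary cone, $m_\lambda$ is a polynomial divisible by $(1-t)^2$ which is nonzero exactly when $\lambda$ is a root. We give a short proof of all these statements, for every generalized Cartan matrix. The formula comes from expanding a logarithm, and the properties of $m_\lambda$ are read off from one recursion for the coefficients of that logarithm.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Let $\Phi$ be a root system with Weyl group $W$ and Poincar\'e series $P(t)=\sum_{w\in W}t^{\ell(w)}$. When $\Phi$ is finite, a theorem of Macdonald \cite{Mac72} says that
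\begin{equation}\label{eq:finite}
P(t)=\sum_{w\in W}\prod_{\alpha\in\Phi^+}\frac{1-te^{w\alpha}}{1-e^{w\alpha}}.
\end{equation}
For a Kac-Moody root system one restricts the product to real roots. Both sides then make sense as power series, but in general they differ. Their ratio is the \emph{correction factor} $\m$:
\begin{equation}\label{eq:mdef}
P(t)=\m\sum_{w\in W}\prod_{\alpha\in\Phi^+_{\real}}\frac{1-te^{w\alpha}}{1-e^{w\alpha}}.
\end{equation}
The purpose of this paper is to give a simpler proof of the main results of Muthiah, Pusk\'as and Whitehead \cite{MPW} about $\m$. We first recall some background.

\subsubsection*{Affine type and $p$-adic groups}
Macdonald \cite{Mac03} determined $\m$ for affine root systems, by means of the constant term identity proved by Cherednik \cite{Che}. The same factor enters the Gindikin-Karpelevich formula \cite{BGKP} and the formulas for spherical and Whittaker functions \cite{BKP,BGR,PP} on $p$-adic Kac-Moody groups.

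\subsubsection*{Arbitrary Kac-Moody type}
Viswanath \cite{Vis} studied sums like the one in \eqref{eq:mdef} as Hall-Littlewood functions of symmetrizable Kac-Moody algebras. The product expansion of $\m$ in general type is the subject of \cite{MPW}. Later, Lee, Liu and Oliver \cite{LLO} expanded a variant of $\m^{-1}$ in irreducible characters, and Chen \cite{Chen} studied $\m^{-1}$ as a holomorphic function. We know of no proof of the three theorems below other than the one in \cite{MPW}.

\subsection{Our work}

Let $Q^+$ be the positive cone of the root lattice and let $Q^+_{\imag}=\bigcap_{w\in W}wQ^+$ be the imaginary cone. The correction factor has a unique expansion
\begin{equation}\label{eq:mproduct}
\m=\prod_{0\neq\lambda\in Q^+_{\imag}}\ \prod_{n\geq0}(1-t^ne^\lambda)^{-m(\lambda,n)},\qquad m(\lambda,n)\in\ZZ
\end{equation}
(see \S\ref{sect:exponents}), and one sets $m_\lambda(t)=\sum_n m(\lambda,n)t^n$. As in \cite{MPW}, we put $m_\lambda(t)=1-t$ if $\lambda$ is a positive real root, and $m_\lambda(t)=0$ for all other $\lambda\in Q^+\setminus Q^+_{\imag}$. Define $\Sigma$ and its coefficients $P_\lambda(t)$ by
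\begin{equation}\label{eq:sigma}
\Sigma=\sum_{\lambda\in Q^+}P_\lambda(t)e^\lambda=\frac{1}{P(t)}\sum_{w\in W}\prod_{\alpha\in N(w)}\frac{t-e^\alpha}{1-te^\alpha},\qquad N(w)=\Phi^+_{\real}\cap w\Phi^-_{\real}.
\end{equation}
Let $\Par(\kappa)$ be the set of unordered partitions $\uk=(\kappa_i)$ of $\kappa$ into nonzero vectors of $Q^+$. Write $|\uk|$ for the number of parts, $B(\uk)$ for the number of distinct orderings of the parts, and $\mu$ for the M\"obius function. The following results are due to Muthiah, Pusk\'as and Whitehead \cite[\S\S3, 6, 7]{MPW}. The first is their generalization of the Berman-Moody formula \cite{BM}.

\begin{IntroBM}
For every nonzero $\lambda\in Q^+$,
\[
m_\lambda(t)=\sum_{d\mid\lambda}\frac{\mu(d)}{d}\sum_{\uk\in\Par(\lambda/d)}(-1)^{|\uk|}\frac{B(\uk)}{|\uk|}\prod_{i=1}^{|\uk|}P_{\kappa_i}(t^d).
\]
\end{IntroBM}

\begin{IntroRoots}
Let $\lambda\in Q^+$ be nonzero. Then $m_\lambda(0)=\mult(\lambda)$, and $m_\lambda\neq0$ if and only if $\lambda$ is a root.
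\end{IntroRoots}

\begin{IntroDouble}
Let $\lambda\in Q^+$ be nonzero. Then $m_\lambda$ and $P_\lambda$ lie in $(1-t)\ZZ[t]$. If $\lambda\in Q^+_{\imag}$, then $m_\lambda$ lies in $(1-t)^2\ZZ[t]$.
\end{IntroDouble}

We work throughout with the coefficients $L_\lambda$ of $-\log\Sigma$. Theorem \ref{thm:BM} is the Taylor expansion of this logarithm, followed by M\"obius inversion. Outside the imaginary cone, $L_\lambda$ is either $0$ or of the form $(1-t^d)/d$. At nonzero vectors inside the cone $P_\lambda$ vanishes, and this says that
\[
L_\lambda=\sum_{k\geq2}\frac{(-1)^k}{k!}\sum_{\kappa_1+\dots+\kappa_k=\lambda}L_{\kappa_1}\cdots L_{\kappa_k}.
\]
So $L_\lambda$ is a polynomial by induction, and it has a double zero at $t=1$ because every term has at least two factors. The same recursion shows that $L_\lambda$ vanishes at non-roots.

This one induction replaces three separate arguments of \cite{MPW}: the theory of inverses relative to a cone, which gives polynomiality; two propositions on root subsystems, which give the vanishing at non-roots; and the specialization at $t=1$ combined with the closed formula, which gives the double zero. We also do without the Weyl group action on ``good products'', and without the logarithmic derivative and the resulting count of partitions weighted by height. We use no result of \cite{MPW}, only the four standard facts listed in \S\ref{sect:roots}.

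Several ingredients are known. Taking a logarithm and applying M\"obius inversion is the classical route to Witt's formula, and Kang \cite{Kang94,Kang17} used it for root multiplicities. At $t=0$ the $L_\lambda$ are the quantities in Peterson's recursion \cite[Exercises 11.11, 11.12]{Kac}. Venkatesh and Viswanath \cite{VV} used logarithms of Weyl numerators to detect connectedness of Dynkin diagrams. The pairing of $w$ with $s_iw$ in Proposition \ref{prop:invariance} comes from \cite[\S3.2]{MPW}, and Lemma \ref{lem:vanishing} is in \cite{Mac03}, \cite[Proposition 2]{Vis} and \cite[\S3.3]{MPW}. The recursion above is an exponential form of the generalized Peterson algorithm, which is used in \cite[\S5]{MPW} for computation. Our contribution is the observation that in this form it proves the structural theorems directly.

\subsection{Further directions}

Bounds for the degree and the coefficients of $\chi_\lambda=m_\lambda/(1-t)^2$ are asked for in \cite{MPW}. The induction gives $\deg\chi_\lambda\leq\height(\lambda)-2$ (\S\ref{sect:remarks}). We do not address the size of the coefficients, or the conjecture of \cite{MPW} that their signs alternate in rank two hyperbolic type.

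\section{Preliminaries and Notation}\label{sect:prelim}

\subsection{Roots and the imaginary cone}\label{sect:roots}

Fix a generalized Cartan matrix, not necessarily symmetrizable or indecomposable. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\alpha_i^\vee$ the simple coroots, $s_i$ the simple reflections and $Q$ the root lattice. We write $\kappa\leq\lambda$ if $\lambda-\kappa\in Q^+$, and $d\mid\lambda$ if $d$ is a positive integer with $\lambda/d\in Q$. The \emph{support} of $\lambda$ is the part of the Dynkin diagram on which $\lambda$ has nonzero coordinates. We call $\lambda$ \emph{antidominant} if $\langle\lambda,\alpha_i^\vee\rangle\leq0$ for all $i$. We use the following facts.

\begin{enumerate}[(R1)]
\item The reflection $s_i$ permutes $\Phi^+_{\real}\setminus\{\alpha_i\}$, and $|N(w)|=\ell(w)$ \cite[Lemma 3.7]{Kac}, \cite[Lemma 1.3.14]{Kum}.
\item Every root has connected support \cite[Lemma 1.6]{Kac}.
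\item The positive imaginary roots are exactly the $W$-translates of the nonzero antidominant vectors in $Q^+$ with connected support \cite[Theorem 5.4]{Kac}.
\item The denominator identity holds \cite[\S10.4]{Kac}, \cite[\S8.3]{Kum}:
\[
\sum_{w\in W}\prod_{\alpha\in N(w)}(-e^\alpha)=\prod_{\lambda>0}(1-e^\lambda)^{\mult(\lambda)}.
\]
\end{enumerate}
In the non-symmetrizable case (R4) is due to Kumar and Mathieu, and $\mult(\lambda)$ is taken in the algebra defined by the Serre relations. In all cases it is positive on roots. As in \cite{MPW}, (R4) is needed only to evaluate $m_\lambda(0)$.

A vector is called \emph{imaginary} if it lies in $Q^+_{\imag}$. For $\lambda\in Q^+$ and $d\geq1$, the vector $d\lambda$ is imaginary if and only if $\lambda$ is. Real roots are primitive in $Q$ and are not imaginary, since each is a $W$-translate of some $-\alpha_i$. By (R3), the positive imaginary roots lie in $Q^+_{\imag}$, and their positive multiples are again roots.

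\subsection{Products and logarithms}

All series lie in the ring $\Omega=\QQ[[t,e^{\alpha_1},\dots,e^{\alpha_r}]]$, with the topology defined by its maximal ideal. For $f\in\Omega$ and $\lambda\in Q$, let $[e^\lambda]f\in\QQ[[t]]$ be the coefficient of $e^\lambda$, which is zero if $\lambda\notin Q^+$.

\begin{Lemma}\label{lem:witt}
Let $f\in\Omega$ have integer coefficients, with $[e^0]f=1$. There are unique integers $a(\lambda,n)$ such that $f=\prod_{\lambda>0}\prod_{n\geq0}(1-t^ne^\lambda)^{a(\lambda,n)}$. If $a_\lambda(t)=\sum_na(\lambda,n)t^n$ and $-\log f=\sum_{\lambda>0}b_\lambda(t)e^\lambda$, then
\[
a_\lambda(t)=\sum_{d\mid\lambda}\frac{\mu(d)}{d}\,b_{\lambda/d}(t^d).
\]
\end{Lemma}

\begin{proof}
The coefficient of $e^\lambda$ in such a product is $-a_\lambda(t)$ plus an element of $\ZZ[[t]]$ that depends only on the factors of smaller height. So we can solve for the $a_\lambda$, uniquely, in order of height. Taking logarithms gives $b_\lambda(t)=\sum_{k\mid\lambda}a_{\lambda/k}(t^k)/k$. Hence the right side of the asserted formula is $\sum_{n\mid\lambda}\frac1n a_{\lambda/n}(t^n)\sum_{d\mid n}\mu(d)=a_\lambda(t)$.
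\end{proof}

\section{The Factor $\m$}\label{sect:m}

\subsection{The definition of $\m$}

For a real root $\alpha$ of either sign, let $c_\alpha\in\Omega$ be the expansion of the rational function $(1-te^\alpha)/(1-e^\alpha)$. Thus
\[
c_\alpha=\frac{1-te^\alpha}{1-e^\alpha},\qquad c_{-\alpha}=\frac{t-e^\alpha}{1-e^\alpha}\qquad(\alpha\in\Phi^+_{\real}).
\]
The set $w\Phi^+_{\real}$ is obtained from $\Phi^+_{\real}$ by negating the roots in $N(w)$. So the $w$-th term of the sum in \eqref{eq:mdef} is
\begin{equation}\label{eq:Cw}
C_w=\prod_{\alpha\in w\Phi^+_{\real}}c_\alpha=C_1\prod_{\alpha\in N(w)}\frac{t-e^\alpha}{1-te^\alpha}.
\end{equation}
This is the expansion used in \cite[\S3.1]{MPW}. The last product has $\ell(w)$ factors, each in the maximal ideal, so the sums over $W$ in \eqref{eq:mdef} and \eqref{eq:sigma} converge. In both sums the coefficient of $e^0$ is $P(t)$, a unit of $\ZZ[[t]]$. Hence $\m$ and $\Sigma$ are well defined, have integer coefficients, and satisfy $[e^0]\m=[e^0]\Sigma=1$. Summing \eqref{eq:Cw} over $W$ gives
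\begin{equation}\label{eq:factorization}
\Sigma=\m^{-1}\prod_{\alpha\in\Phi^+_{\real}}\frac{1-e^\alpha}{1-te^\alpha}.
\end{equation}

\subsection{Weyl invariance}

\begin{Proposition}\label{prop:invariance}
We have $[e^{w\lambda}]\log\m=[e^\lambda]\log\m$ for all $w\in W$ and $\lambda\in Q$. In particular, only imaginary vectors occur in $\log\m$.
\end{Proposition}

\begin{proof}
Fix $i$, and put $s=s_i$ and $x=e^{\alpha_i}$. The series in which only vectors of $Q^+\cap sQ^+$ occur form a closed subalgebra $\Omega_i$ of $\Omega$. The rule $e^\nu\mapsto e^{s\nu}$ defines a continuous automorphism $s$ of $\Omega_i$. Its fixed points form a closed $\QQ[[t]]$-subalgebra $\Omega_i^s$, and it suffices to show that $\log\m\in\Omega_i^s$.

Split $W$ into pairs $\{w,sw\}$, labelled so that $\alpha_i\in w\Phi^+_{\real}$. By (R1), each real root $\alpha\neq\pm\alpha_i$ has the same sign as $s\alpha$, so $c_\alpha\in\Omega_i$ and $s(c_\alpha)=c_{s\alpha}$. Therefore
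\[
C_w+C_{sw}=c_{\alpha_i}X+c_{-\alpha_i}s(X),\qquad\text{where }X=\prod_{\alpha\in w\Phi^+_{\real}\setminus\{\alpha_i\}}c_\alpha\in\Omega_i.
\]
For a monomial $e^\nu\in\Omega_i$, consider
\[
c_{\alpha_i}e^\nu+c_{-\alpha_i}e^{s\nu}=\frac{(1-tx)e^\nu+(t-x)e^{s\nu}}{1-x}.
\]
The left side is a rational function fixed by $s$. The right side is a polynomial: since $e^{s\nu}/e^\nu$ is a power of $x$, the numerator vanishes at $x=1$. So this element lies in $\Omega_i^s$. Summing over the monomials of $X$ gives $C_w+C_{sw}\in\Omega_i^s$, and summing over the pairs gives $\m^{-1}\in\Omega_i^s$. Hence $\log\m=\sum_{k\geq1}(1-\m^{-1})^k/k\in\Omega_i^s$.
\end{proof}

\subsection{The exponents $m_\lambda$}\label{sect:exponents}

Apply Lemma \ref{lem:witt} to $\m^{-1}$. If $\lambda$ is not imaginary, then no $\lambda/d$ is imaginary, so the exponents at $\lambda$ vanish by Proposition \ref{prop:invariance}. This proves \eqref{eq:mproduct}. With the convention of the introduction for non-imaginary $\lambda$, equation \eqref{eq:factorization} becomes
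\begin{equation}\label{eq:sigmaproduct}
\Sigma=\prod_{\lambda>0}\prod_{n\geq0}(1-t^ne^\lambda)^{m(\lambda,n)}.
\end{equation}
For now $m_\lambda$ and $P_\lambda$ are elements of $\ZZ[[t]]$. We show in \S\ref{sect:properties} that they are polynomials.

\section{The Generalized Berman-Moody Formula}\label{sect:BM}

Define $L_\lambda(t)\in\QQ[[t]]$ by $-\log\Sigma=\sum_{\lambda>0}L_\lambda(t)e^\lambda$. Lemma \ref{lem:witt} and \eqref{eq:sigmaproduct} give
\begin{equation}\label{eq:mobius}
m_\lambda(t)=\sum_{d\mid\lambda}\frac{\mu(d)}{d}\,L_{\lambda/d}(t^d).
\end{equation}

\begin{Theorem}\label{thm:BM}
For every nonzero $\lambda\in Q^+$,
\[
m_\lambda(t)=\sum_{d\mid\lambda}\frac{\mu(d)}{d}\sum_{\uk\in\Par(\lambda/d)}(-1)^{|\uk|}\frac{B(\uk)}{|\uk|}\prod_{i=1}^{|\uk|}P_{\kappa_i}(t^d).
\]
\end{Theorem}

\begin{proof}
Take the coefficient of $e^\kappa$ in $-\log\Sigma=\sum_{k\geq1}\frac{(-1)^k}{k}(\Sigma-1)^k$. A partition $\uk$ with $k$ parts occurs $B(\uk)$ times in the expansion of $(\Sigma-1)^k$, so
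\[
L_\kappa(t)=\sum_{\uk\in\Par(\kappa)}(-1)^{|\uk|}\frac{B(\uk)}{|\uk|}\prod_{i=1}^{|\uk|}P_{\kappa_i}(t).
\]
Substitute this in \eqref{eq:mobius}.
\end{proof}

\section{Properties of $\m$}\label{sect:properties}

By \eqref{eq:factorization},
\[
\sum_{\lambda>0}L_\lambda e^\lambda=\log\m+\sum_{\alpha\in\Phi^+_{\real}}\sum_{d\geq1}\frac{1-t^d}{d}\,e^{d\alpha}.
\]
The double sum has no imaginary terms. So Proposition \ref{prop:invariance} tells us two things about $L_\lambda$ for $\lambda>0$.
\begin{enumerate}[(a)]
\item If $\lambda$ is not imaginary, then $L_\lambda=(1-t^d)/d$ when $\lambda=d\alpha$ with $\alpha\in\Phi^+_{\real}$, and $L_\lambda=0$ otherwise.
\item If $\lambda$ is imaginary, then $L_{w\lambda}=L_\lambda$ for all $w\in W$.
\end{enumerate}
The values on the imaginary cone are determined by the next lemma.

\begin{Lemma}\label{lem:vanishing}
If $\lambda\neq0$ is imaginary, then $P_\lambda=0$.
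\end{Lemma}

\begin{proof}
Any vector $\lambda$ occurring in the $w$-th term of \eqref{eq:sigma} is a sum of roots from $N(w)$. If $\lambda\neq0$, then $w^{-1}\lambda<0$, so $\lambda$ is not imaginary.
\end{proof}

\begin{Proposition}\label{prop:main}
Let $\lambda\neq0$ be imaginary. Then $L_\lambda\in(1-t)^2\QQ[t]$, and $L_\lambda=0$ unless $\lambda$ is a root.
\end{Proposition}

\begin{proof}
Take the coefficient of $e^\lambda$ in $\Sigma=\exp(-\sum_\kappa L_\kappa e^\kappa)$. Since $P_\lambda=0$, we get
\begin{equation}\label{eq:recursion}
L_\lambda=[e^\lambda]\exp\Big(-\sum_{0<\kappa<\lambda}L_\kappa e^\kappa\Big)=\sum_{k\geq2}\frac{(-1)^k}{k!}\sum_{\substack{\kappa_1+\dots+\kappa_k=\lambda\\ \kappa_j>0}}L_{\kappa_1}\cdots L_{\kappa_k}.
\end{equation}
We argue by induction on $\height(\lambda)$. By (a) and the inductive hypothesis, every $L_\kappa$ with $0<\kappa<\lambda$ lies in $(1-t)\QQ[t]$, and it vanishes unless $\kappa$ is a multiple of a root. The sum in \eqref{eq:recursion} is finite and each term has at least two factors. Hence $L_\lambda\in(1-t)^2\QQ[t]$.

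Now suppose that $\lambda$ is not a root. If $\langle\lambda,\alpha_i^\vee\rangle>0$ for some $i$, then $s_i\lambda$ is an imaginary non-root of smaller height, and $L_\lambda=L_{s_i\lambda}=0$ by (b). Otherwise $\lambda$ is antidominant, so its support is disconnected by (R3). Write $\lambda=\lambda'+\lambda''$, where $\lambda'$ is the part of $\lambda$ on one component. By (R2), every $\kappa<\lambda$ with $L_\kappa\neq0$ has connected support, so either $\kappa\leq\lambda'$ or $\kappa\leq\lambda''$. The exponential in \eqref{eq:recursion} therefore splits into two factors in disjoint sets of the variables $e^{\alpha_i}$, and
\[
L_\lambda=[e^{\lambda'}]\exp\Big(-\sum_{0<\kappa\leq\lambda'}L_\kappa e^\kappa\Big)\cdot[e^{\lambda''}]\exp\Big(-\sum_{0<\kappa\leq\lambda''}L_\kappa e^\kappa\Big)=P_{\lambda'}P_{\lambda''}.
\]
The vector $\lambda'$ is antidominant, because $\langle\lambda',\alpha_i^\vee\rangle$ equals $\langle\lambda,\alpha_i^\vee\rangle$ for $i$ in its support and is at most $0$ for all other $i$. So $\lambda'$ is imaginary by (R3), and $P_{\lambda'}=0$ by Lemma \ref{lem:vanishing}.
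\end{proof}

\begin{Theorem}\label{thm:roots}
Let $\lambda\in Q^+$ be nonzero. Then $m_\lambda(0)=\mult(\lambda)$, and $m_\lambda\neq0$ if and only if $\lambda$ is a root.
\end{Theorem}

\begin{proof}
At $t=0$ the series \eqref{eq:sigma} is the left side of (R4). Comparing with \eqref{eq:sigmaproduct}, the uniqueness in Lemma \ref{lem:witt} gives $m_\lambda(0)=\mult(\lambda)$. So $m_\lambda\neq0$ for every root $\lambda$.

Suppose that $\lambda$ is not a root. If it is not imaginary, then $m_\lambda=0$ by definition. If it is imaginary, then each $\lambda/d$ is an imaginary non-root, since multiples of imaginary roots are roots. Then $m_\lambda=0$ by \eqref{eq:mobius} and Proposition \ref{prop:main}.
\end{proof}

\begin{Theorem}\label{thm:double}
Let $\lambda\in Q^+$ be nonzero. Then $m_\lambda$ and $P_\lambda$ lie in $(1-t)\ZZ[t]$. If $\lambda\in Q^+_{\imag}$, then $m_\lambda$ lies in $(1-t)^2\ZZ[t]$.
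\end{Theorem}

\begin{proof}
By (a) and Proposition \ref{prop:main}, every $L_\kappa$ lies in $(1-t)\QQ[t]$. So does $m_\lambda$, by \eqref{eq:mobius}, and so does $P_\lambda=[e^\lambda]\exp(-\sum_\kappa L_\kappa e^\kappa)$. If $\lambda$ is imaginary, then each $\lambda/d$ is imaginary, so each term of \eqref{eq:mobius} is divisible by $(1-t^d)^2$, hence by $(1-t)^2$. Finally, $m_\lambda$ and $P_\lambda$ have integer coefficients, so division by the monic polynomial $t-1$ can be carried out in $\ZZ[t]$.
\end{proof}

\subsection{Remarks}\label{sect:remarks}

The proofs are now complete. We add three consequences.

First, the generalized Peterson algorithm of \cite[\S5]{MPW} follows at once. For imaginary $\lambda\neq0$, Lemma \ref{lem:vanishing} applied to \eqref{eq:sigmaproduct} says that $m_\lambda$ is the coefficient of $e^\lambda$ in the product of the factors of smaller height.

Second, the expression for $P_\lambda$ by Kostant partitions in \cite[\S6]{MPW} is the expansion of \eqref{eq:sigma}. Since $\frac{t-e^\alpha}{1-te^\alpha}=t\big(1+(1-t^{-2})\sum_{k\geq1}t^ke^{k\alpha}\big)$, we have
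\[
P_\lambda(t)=\frac1{P(t)}\sum_{(k_\alpha)}t^{\sum_\alpha k_\alpha}(1-t^{-2})^{|S|}\sum_{w:\,S\subseteq N(w)}t^{\ell(w)}.
\]
Here $(k_\alpha)$ runs over the families of nonnegative integers, indexed by $\Phi^+_{\real}$, with $\sum_\alpha k_\alpha\alpha=\lambda$, and $S=\{\alpha: k_\alpha\neq0\}$.

Third, the bound $\deg L_\lambda\leq\height(\lambda)$ holds in case (a) and is preserved by \eqref{eq:recursion}. By \eqref{eq:mobius}, it follows that $\deg m_\lambda\leq\height(\lambda)$. Thus $\deg\chi_\lambda\leq\height(\lambda)-2$ for every positive imaginary root $\lambda$.

\begin{thebibliography}{99}

\bibitem{BGR} N. Bardy-Panse, S. Gaussent and G. Rousseau, \emph{Macdonald's formula for Kac-Moody groups over local fields}, Proc. London Math. Soc. \textbf{119} (2019), 135--175.

\bibitem{BM} S. Berman and R. V. Moody, \emph{Lie algebra multiplicities}, Proc. Amer. Math. Soc. \textbf{76} (1979), 223--228.

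\bibitem{BGKP} A. Braverman, H. Garland, D. Kazhdan and M. Patnaik, \emph{An affine Gindikin-Karpelevich formula}, Contemp. Math. \textbf{610} (2014), 43--64.

\bibitem{BKP} A. Braverman, D. Kazhdan and M. Patnaik, \emph{Iwahori-Hecke algebras for $p$-adic loop groups}, Invent. Math. \textbf{204} (2016), 347--442.

\bibitem{Chen} Y. Chen, \emph{On the convergence of the Kac-Moody correction factor}, arXiv:2110.12463.

\bibitem{Che} I. Cherednik, \emph{Double affine Hecke algebras and Macdonald's conjectures}, Ann. of Math. \textbf{141} (1995), 191--216.

\bibitem{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{Kang94} S.-J. Kang, \emph{Root multiplicities of Kac-Moody algebras}, Duke Math. J. \textbf{74} (1994), 635--666.

\bibitem{Kang17} S.-J. Kang, \emph{Borcherds-Bozec algebras, root multiplicities and the Schofield construction}, arXiv:1709.10234.

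\bibitem{Kum} S. Kumar, \emph{Kac-Moody groups, their flag varieties and representation theory}, Progress in Mathematics 204, Birkh\"auser, 2002.

\bibitem{LLO} K.-H. Lee, D. Liu and T. Oliver, \emph{Character expansion of Kac-Moody correction factors}, Pacific J. Math. \textbf{313} (2021), 159--183.

\bibitem{Mac72} I. G. Macdonald, \emph{The Poincar\'e series of a Coxeter group}, Math. Ann. \textbf{199} (1972), 161--174.

\bibitem{Mac03} I. G. Macdonald, \emph{A formal identity for affine root systems}, Amer. Math. Soc. Transl. Ser. 2 \textbf{210} (2003), 195--211.

\bibitem{MPW} D. Muthiah, A. Pusk\'as and I. Whitehead, \emph{Correction factors for Kac-Moody groups and $t$-deformed root multiplicities}, arXiv:1806.05209.

\bibitem{PP} M. Patnaik and A. Pusk\'as, \emph{Metaplectic covers of Kac-Moody groups and Whittaker functions}, Duke Math. J. \textbf{168} (2019), 553--653.

\bibitem{VV} R. Venkatesh and S. Viswanath, \emph{Unique factorization of tensor products for Kac-Moody algebras}, arXiv:1202.0123.

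\bibitem{Vis} S. Viswanath, \emph{Kostka-Foulkes polynomials for symmetrizable Kac-Moody algebras}, arXiv:math/0610246.

\end{thebibliography}

\appendix

\section{An example of the recursion}

Take the Cartan matrix $\left[\begin{smallmatrix}2&-3\\-3&2\end{smallmatrix}\right]$, write $(a,b)$ for $a\alpha_1+b\alpha_2$, and put $u=1-t$. By \eqref{eq:recursion}, $L_{(1,1)}=L_{(1,0)}L_{(0,1)}=u^2$. By (b), $L_{(2,1)}=L_{(1,2)}=u^2$. With $x=e^{\alpha_1}$ and $y=e^{\alpha_2}$, the recursion at $(2,2)$ reads
\begin{align*}
L_{(2,2)}&=[x^2y^2]\ \frac{1-x}{1-tx}\cdot\frac{1-y}{1-ty}\cdot\exp\big(-u^2(xy+x^2y+xy^2)\big)\\
&=t^2u^2+2u^3-\tfrac12u^4.
\end{align*}
Then \eqref{eq:mobius} gives $m_{(2,2)}=L_{(2,2)}-\frac12(1-t^2)^2=(1-t)^2(1-2t)$. So $\chi_{(1,1)}=1$ and $\chi_{(2,2)}=1-2t$, in agreement with the table in \cite[Appendix A]{MPW}.

\end{document}
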